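# Rational Learning and Rationalizable Selfconfirming Equilibria in Network Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents play repeatedly on a network they do not know, and each sees only her own payoff. They are myopic, Bayesian, and aware that the others are learning too. We show that their long-run behavior is described by the **rationalizable selfconfirming equilibria** of Rubinstein and Wolinsky, a concept that has lacked a learning foundation. In every compact game with feedback, these equilibria are exactly the possible limit points of play under common belief in rationality and in a grain of truth about one's own observations. In monotone network games no grain of truth is needed. Under every common prior, play converges to such an equilibrium, and payoff forecasts are $\varepsilon$-accurate in all but $\mathrm{poly}(1/\varepsilon)$ periods. The bound depends neither on the prior nor on the number of agents. When payoffs reveal the local externality, play converges geometrically to the complete-information Nash equilibrium. For a known network, monotonicity is also necessary for convergence to hold for all priors and stand-alone parameters.

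JEL codes: **C72**, **D83**, **D85**.

## 1 Introduction

A member of a large social network knows little about who affects her, and most of what she finds out comes from her own payoffs. Battigalli, Panebianco and Pin (2023), henceforth BPP, argue that the steady states of such an interaction are selfconfirming equilibria (SCE), in which every agent best responds to a conjecture that her payoff does not contradict. They describe these equilibria in linear-quadratic network games and study the stability of some simple adjustment rules.

Those rules ignore the fact that the others are learning. An agent who takes this into account should expect that, in the long run, the others' conjectures are confirmed as well, that they expect the same of her, and so on. This is the rationalizable SCE of Rubinstein and Wolinsky (1994). BPP set it aside in their Appendix B, partly because they know of no learning foundation for it. We provide one, identify networks in which learning converges whatever the prior, and bound its speed.

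### 1.1 Introductory example

Two users of a platform choose activity levels in $[0,3]$ and receive

$$u_1=3a_1-\tfrac12a_1^2-2a_1a_2,\qquad u_2=a_2-\tfrac12a_2^2+2a_1a_2 .$$

The unique Nash equilibrium is $(1/5,7/5)$. User 2 is always active, so her payoff reveals $a_1$. User 1 learns nothing when she is inactive. Hence $(0,1)$ is also an SCE, supported by user 1's conjecture that $a_2\ge3/2$.

Simple learning selects this inactivity trap. Under best replies to the last observation, $a_{1,t+2}=\max\{1-4a_{1,t},0\}$ while user 1 is active, so every path other than the constant Nash path ends at $(0,1)$. Common knowledge of the game and of rationality does not remove the trap, because every $a_2\in[1,3]$ is rationalizable.

Still, user 1 could reason: "My partner sees that I stay out. Sooner or later she will expect it and choose $1$, and then I should come back." Rationalizable SCE captures this argument and leaves only the Nash equilibrium.

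Two difficulties arise in deriving such reasoning from Bayesian updating. There may be no date at which it is commonly believed that learning is over. And if link weights are drawn from a density, the payoffs an agent receives typically have prior probability zero, while the quantity she tries to predict keeps moving as the others learn.

### 1.2 Preview of the model and results

Agents maximize current expected payoff and update by Bayes' rule. We obtain three main results.

Theorem 1 concerns all compact games with feedback. Suppose that each agent gives positive probability to the sequence of observations she will receive, and that this and rationality are commonly believed. Then every limit point of play is a rationalizable SCE, and every rationalizable SCE can arise.

Theorem 2 drops the grain of truth for network games that are monotone in the sense of Assumption 1 below. Under any common prior and any private information, play converges to a rationalizable SCE. Moreover, time splits into polynomially many intervals on each of which play moves by at most $\varepsilon$. Global externalities and inactivity traps are allowed.

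Theorem 3 shows that, if payoffs reveal the local externality, play approaches the Nash equilibrium of the true network at a geometric rate. The rate is again independent of the prior and of the size of society.

Section 2 reviews earlier work and Section 3 sets up the model. Section 4 studies learning with a grain of truth and Section 5 learning with arbitrary priors. Section 6 concludes. Appendix A contains three general lemmas and Appendix B the proofs of the results in the text.

## 2 Related literature

The games are those of Ballester, Calvó-Armengol and Zenou (2006), with the feedback introduced by BPP. On SCE see Fudenberg and Levine (1993). Versions with common belief in confirmation are studied by Rubinstein and Wolinsky (1994), Gilli (1999), Dekel, Fudenberg and Levine (1999), Esponda (2013), Fudenberg and Kamada (2015), and Lipnowski and Sadler (2019). We use Esponda's formulation with parameter uncertainty.

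Kalai and Lehrer (1995) show that a grain of truth leads to subjective equilibrium under imperfect monitoring. The closest predecessor of Theorem 1 is Battigalli and Bordoli (2025), from whom we take the *observational* grain of truth. They obtain SCE with rationalizable conjectures, a concept that admits the trap in our example. We show that common belief in their condition delivers all the remaining orders of belief in confirmation.

Jordan (1991) and Nyarko (1994) obtain limit results for Bayesian learning when all actions are observed. Eksin et al. (2014) and Molavi et al. (2016) study Bayesian agents who observe their neighbors in Gaussian or coordination environments. Mossel et al. (2020) describe limits of social learning without payoff externalities. Bounds derived from merging, such as those of Sandroni and Smorodinsky (1999), depend on how much weight the prior gives to the truth. Aaronson (2005) has a prior-free bound for agreement on the expectation of a fixed random variable. We know of no earlier prior-free bound for games in which agents see only their payoffs.

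Technically, we view Bayesian play as a sequence of Galerkin approximations to a fixed point. The link between monotonicity and uniqueness of correlated and Bayesian equilibrium is due to Ui (2008, 2016), following Radner (1962). One step of Lemma 3 is Céa's (1964) inequality. For linear equations, Feischl (2022) bounds the oscillation of nested Galerkin approximations by matrix factorization. Our problem is nonlinear because agents can be inactive, and we use a different argument.

## 3 Framework

### 3.1 Network games

A **game with feedback** has a finite set $I$ of $n$ agents, compact metric action sets $A_i$, and a compact metric set $\Theta$ of parameters. Payoffs $u_i(\theta,\mathbf a)$ and feedback $f_i(\theta,\mathbf a)$ are continuous, and feedback takes values in a metric space. We call $w=(\theta,\mathbf a)\in\Theta\times A$ an **outcome** and $o_i(w)=(a_i,f_i(w))$ the **observation** of agent $i$.

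In a **network game**, $A_i=[0,\bar a_i]$ with $\bar a_i>0$, and $\theta=(\boldsymbol\alpha,\mathbf Z,\gamma)$ with $z_{ii}=0$. Payoffs are

$$u_i=\alpha_ia_i-\tfrac12a_i^2+a_ix_i+y_i,\qquad x_i=\sum_jz_{ij}a_j,\qquad y_i=\gamma\sum_{j\ne i}a_j. \tag{1}$$

Here $x_i$ is the **local** and $y_i$ the **global** externality. Each agent knows her stand-alone parameter and sees her payoff, so $f_i=(\alpha_i,u_i)$. We allow $\alpha_i$ to have either sign. The set $\Theta$ describes what is commonly known. We write $\Pi_i$ for the nearest-point map from $\mathbb R$ to $A_i$, so the best reply to an expected local externality $\hat x_i$ is $\Pi_i(\alpha_i+\hat x_i)$.

### 3.2 Rationalizable selfconfirming equilibrium

For a closed set $W$ of outcomes, let $\Gamma(W)$ be the set of outcomes $w=(\theta,\mathbf a)$ at which every agent $i$ has a conjecture $\mu_i\in\Delta(W)$ satisfying

1. *(rationality)* $a_i$ maximizes $\int u_i(\theta',\cdot\,,\mathbf a'_{-i})\,\mu_i(d\theta',d\mathbf a')$;
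2. *(confirmation)* $\mu_i\{w':o_i(w')=o_i(w)\}=1$.

**Definition 1.** Let $W^0=\Theta\times A$ and $W^{k+1}=\Gamma(W^k)$. The outcomes in $W^1$ are the **SCE**. Those in $W^*=\bigcap_kW^k$ are the **rationalizable SCE**.

By Lemma 1, $W^*$ is the largest closed set with $W\subseteq\Gamma(W)$. It contains every pure Nash equilibrium of every $\theta$. In a network game, the means of $x_i$ and $y_i$ under $\mu_i$ form a confirmed shallow conjecture in the sense of BPP. In the introductory example, $W^1$ consists of the trap and the Nash equilibrium, and $W^2$ of the Nash equilibrium alone.

## 4 Learning with a grain of truth

This section applies to every game with feedback, and agents need not share a prior.

A **learning model** is a measurable space $\Omega$ with measurable maps $\theta(\omega)$ and $\mathbf a_t(\omega)$, $t\ge0$, together with an initial belief $p_i^\omega\in\Delta(\Omega)$ for each agent and state. Write $w_t=(\theta,\mathbf a_t)$. For $t\le\infty$, let

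$$E^\omega_{i,t}=\{\omega':o_i(w_s(\omega'))=o_i(w_s(\omega))\text{ for all }s<t\}.$$

**Definition 2.** Agent $i$ has an **observational grain of truth** at $\omega$ if $p_i^\omega(E^\omega_{i,\infty})>0$. She is then **rational** at $\omega$ if, for each $t$, $a_{i,t}(\omega)$ is a best reply to the law of $w_t$ under $p_i^\omega(\cdot\mid E^\omega_{i,t})$. A model is **sophisticated** if both properties hold for every agent at every state.

Requiring the properties at every state expresses common belief in them. An agent may give probability zero to the true network and to the true behavior of the others.

**Theorem 1.** *Consider any game with feedback.*

1. *At every state of every sophisticated learning model, every limit point of $(\theta,\mathbf a_t)$ is a rationalizable SCE.*
2. *There is a sophisticated learning model in which each rationalizable SCE is played forever at some state.*

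The proof moves up the belief hierarchy one level at a time. Each agent is sure that play approaches $W^k$, and the grain of truth keeps her posterior from concentrating on the states where this happens late. Since she also learns to predict her own observation, play approaches $W^{k+1}$. The date by which a level is approximately reached may grow without bound in $k$, and the argument does not need these dates to be bounded.

**Remark 1.** Every network game has many sophisticated models. Take a countable $\Omega$, any map $\theta(\cdot)$, and any full-support priors and initial partitions, one for each agent. At each date the joint best reply is a continuous self-map of the compact convex set $A^\Omega$, so it has a fixed point. The grain of truth holds because every state has positive probability.

**Remark 2.** In a finite game, the same proof covers agents who discount the future and know their own strategies. Replace $\mathbf a_t$ by the profile of continuation strategies, $u_i$ by the discounted payoff, and $f_i$ by the sequence of $i$'s future observations. Limit points of continuation play are then rationalizable SCE of the repeated game.

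## 5 Learning with arbitrary priors

We now turn to network games and dispense with the grain of truth.

### 5.1 Learning paths

**Definition 3.** A **Bayesian learning path** consists of a probability space, a random parameter $\theta\in\Theta$, a filtration $(\mathcal F_{i,t})_{t\ge0}$ for each agent, and random profiles $\mathbf a_t$ such that

1. $\alpha_i$ is $\mathcal F_{i,0}$-measurable, and the payoff $u_{i,t}=u_i(\theta,\mathbf a_t)$ is $\mathcal F_{i,t+1}$-measurable;
2. with $x_{i,t}=(\mathbf Z\mathbf a_t)_i$,

$$a_{i,t}=\Pi_i\big(\alpha_i+\mathbb E[x_{i,t}\mid\mathcal F_{i,t}]\big). \tag{2}$$

Condition (2) says that agents are rational at every state under a common prior, as in Aumann (1987). The prior is unrestricted. Besides her payoff, an agent may receive any other information at any date.

**Assumption 1 (monotonicity).** There are weights $d_i>0$ summing to one, and constants $0<m\le L$, such that for every network in $\Theta$ and every $\mathbf v\in\mathbb R^n$,

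$$\langle\mathbf v,(\mathbf I-\mathbf Z)\mathbf v\rangle\ge m|\mathbf v|^2,\qquad |(\mathbf I-\mathbf Z)\mathbf v|\le L|\mathbf v|,$$

where $\langle\mathbf v,\mathbf v'\rangle=\sum_id_iv_iv_i'$ and $|\mathbf v|^2=\langle\mathbf v,\mathbf v\rangle$. We set $\kappa=L/m$.

With equal weights, the first inequality says that the eigenvalues of $(\mathbf Z+\mathbf Z^\top)/2$ are at most $1-m$. The antisymmetric part may be large, so the assumption holds in the introductory example, where simple best replies are unstable. For a single network it is implied by each of the three conditions in Proposition 2 of BPP. Under Assumption 1, initial information and outside signals determine a unique path (Appendix B).

For random vectors write $\|\mathbf v\|^2=\mathbb E|\mathbf v|^2$, a mean square per capita. Let $B$ bound $|\mathbf a|$ and $|\boldsymbol\alpha+\mathbf Z\mathbf a|$ on $\Theta\times A$. Let $\Lambda$ be a Lipschitz constant of $\mathbf a\mapsto(u_i(\theta,\mathbf a))_i$ in the norm $|\cdot|$, valid for all $\theta$. With equal weights, $B$ and $\Lambda$ stay bounded as $n$ grows provided that $L$, $|\alpha_i|$, $\bar a_i$, $\sum_j|z_{ij}|$ and $n|\gamma|$ do.

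The **forecast error** at date $t$ is

$$e_t=\big\|\big(u_{i,t}-\mathbb E[u_{i,t}\mid\mathcal F_{i,t}]\big)_{i\in I}\big\|.$$

Agents always best respond to their conjectures, so $e_t$ measures the failure of the only other requirement of SCE, confirmation.

### 5.2 Local and global externalities

**Theorem 2.** *Let Assumption 1 hold and put $p=16\kappa^2\ln(5\kappa)$. On every Bayesian learning path:*

1. *$\mathbf a_t$ converges in mean square to a profile $\mathbf a_\infty$, and $(\theta,\mathbf a_\infty)$ is almost surely a rationalizable SCE.*
2. *For each $\varepsilon\in(0,1]$, the dates can be split into at most $(4/\varepsilon)^p$ intervals, within each of which $\|\mathbf a_t-\mathbf a_s\|\le B\varepsilon$. In particular, $e_t\le\Lambda B\varepsilon$ at all but at most $(4/\varepsilon)^p$ dates.*
3. *If $d_iz_{ij}=d_jz_{ji}$ for all $i,j$ and all networks in $\Theta$, then $\sum_{t\ge1}e_t^2\le\Lambda^2B^2/m$.*

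Part 3 covers undirected networks, where a potential function lowers the exponent to $2$. Directed networks have no potential, and actions are not martingales. However, expectations of the damped best reply to a *fixed* random profile do form a martingale, which can make only a few large moves. Between two such moves, actual play is confined to a smaller ball. Repeating this inside each interval gives part 2.

**Example 1.** There are $N$ users and $N$ sources, all with upper bound $1$, and $\gamma=0$. Sources have stand-alone parameter $1$ and no incoming links, so they play $1$. User $k$ has $x_k=z_k+\frac12a_{k-1}$, where $a_0=0$ and $z_k$ is the weight of her link from her own source. The $z_k$ are independent and equally likely to be $2/5$ or $-4/5$. Let $\alpha_1=3/10$ and $\alpha_k=1/10$ for $k\ge2$. Agents observe only their payoffs. The rows of $\mathbf Z$ are orthogonal with squared length at most $0.89$, so $\kappa$, $B$ and $\Lambda$ are bounded independently of $N$.

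A user who has been active once knows $z_k$, because its two values differ by more than $\frac12$. From then on she plays $0$ if $z_k<0$ and at least $\frac12$ otherwise, so her mean action lies in $[\frac14,\frac12]$. User 1 enters at date $0$ with action $\frac1{10}$. A user $k\ge2$ who has never been active plays $\Pi_k(-\frac1{10}+\frac12\mathbb E a_{k-1,t})$. This lies in $[\frac1{40},\frac3{20}]$ if her predecessor is informed, and is $0$ otherwise.

Thus user $k$ enters at date $k-1$, and her payoff then has standard deviation at least $\frac1{40}\cdot\frac35$. For $N$ dates, $e_t\ge3/(200\sqrt{2N})$. So no exponent below $2$ is possible in part 2.

If instead $\alpha_1=1/10$, no user ever enters, although half of them on average would gain. The limit in Theorem 2 need not be Nash.

**Remark 3.** Part 1 survives if payoffs are observed with additive noise that has mean zero and bounded variance and is uncorrelated over time. Convergence uses only the fact that information grows. Time averages of observed payoffs then converge to $u_i(\theta,\mathbf a_\infty)$, which gives confirmation.

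### 5.3 Local externalities

Suppose that $\gamma=0$ and that $\alpha_i+x_i>0$ at all outcomes, as with positive stand-alone parameters and positive externalities. Then agents are always active, and payoffs reveal $x_{i,t}$. In this case learning is much faster.

**Theorem 3.** *Let Assumption 1 hold, and let $\mathbf a^{NE}(\theta)$ be the unique Nash equilibrium of the game with known parameter $\theta$. On every Bayesian learning path on which each $x_{i,t}$ is $\mathcal F_{i,t+1}$-measurable,*

$$\|\mathbf a_t-\mathbf a^{NE}(\theta)\|\le\kappa B\,(1-\kappa^{-2})^{t/2}\qquad\text{for all }t.$$

When the action bounds do not bind, the limit is the Bonacich profile $(\mathbf I-\mathbf Z)^{-1}\boldsymbol\alpha$ of the true network. The complete-information prediction is therefore reached to accuracy $\varepsilon$ in $O(\kappa^2\ln(\kappa B/\varepsilon))$ periods, although nobody need learn the network.

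**Remark 4.** The proofs of Theorem 3 and of parts 1 and 2 of Theorem 2 use the form (1) only to show that a damped gradient step is a contraction. They apply to any game with compact convex action sets in Euclidean spaces whose marginal payoffs are continuous, and strongly monotone and Lipschitz uniformly in $\theta$. There $B$ bounds the gradient step, and Theorem 3 requires that agents observe their marginal payoffs.

### 5.4 The role of the assumptions

For a known network, Assumption 1 cannot be weakened.

**Proposition 1.** *Let $\gamma=0$ and let $\mathbf Z$ be commonly known. All Bayesian learning paths converge in mean square, for all $\boldsymbol\alpha\in\mathbb R^n$, if and only if $\mathbf Z$ satisfies Assumption 1. If it does not, and $\mathbf I-\mathbf Z$ is nonsingular, then for some $\boldsymbol\alpha$ there is a path on which, almost surely, no period's outcome is an SCE.*

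On that path agents keep responding to private, payoff-irrelevant signals. The proposition also shows that the grain of truth cannot simply be deleted from Theorem 1.

In two familiar cases the common prior can be relaxed as well. The second includes the setting in which BPP study global externalities, with no bound on the strength of the links.

**Proposition 2.** *Let each agent evaluate (2) under her own prior, and let these priors have the same null sets. Suppose that on $\Theta$ either*

1. *$\sum_j|z_{ij}|\le\beta<1$ for all $i$; or*
2. *$z_{ij}\ge0$ and $\alpha_i>0$ for all $i,j$.*

*Then on every path $\mathbf a_t$ converges almost surely, and the limit outcome is almost surely a rationalizable SCE.*

## 6 Conclusion

Common belief that conjectures are confirmed does not have to be assumed in a steady state. It emerges in the limit when Bayesian agents understand that the others are learning. In monotone network games this happens under every common prior, and the number of periods with sizeable forecast errors does not grow with the population.

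Some limits remain. Theorem 1 describes limit points and does not assert that play converges. Section 5 assumes myopic agents, and its rates require a common prior. For directed networks, we have only placed the best exponent in Theorem 2 between $2$ and $16\kappa^2\ln(5\kappa)$.

## Appendix A. Three lemmas

**Lemma 1.** *Let $W$ be closed and nonempty, and let $w_r\to w$. Suppose that for each $i$ there are $\mu_{i,r}\in\Delta(\Theta\times A)$ such that $i$'s action in $w_r$ is a best reply to $\mu_{i,r}$, and*

$$\int\operatorname{dist}(\cdot,W)\,d\mu_{i,r}\to0,\qquad \mu_{i,r}\{o_i=o_i(w_r)\}\to1 .$$

*Then $w\in\Gamma(W)$. Consequently the sets $W^k$ are closed and decreasing, and $W^*$ is the largest closed set with $W\subseteq\Gamma(W)$.*

**Proof.** Pass to a subsequence along which each $\mu_{i,r}$ converges weakly to some $\mu_i$. The first condition gives $\mu_i(W)=1$. If $\rho$ is a bounded metric on observations, the second gives $\int\rho(o_i(\cdot),o_i(w))\,d\mu_i=0$, which is confirmation. Rationality passes to the limit because $u_i$ is uniformly continuous.

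It follows that $\Gamma$ maps closed sets to closed sets. It is monotone, so the $W^k$ decrease and contain every closed $W$ with $W\subseteq\Gamma(W)$. Finally, let $w\in W^*$ and choose supporting conjectures $\mu_{i,r}\in\Delta(W^r)$. By compactness $\max_{W^r}\operatorname{dist}(\cdot,W^*)\to0$, so $w\in\Gamma(W^*)$. ∎

**Lemma 2.** *Let the agents' priors have the same null sets, and let $w$ be a random outcome. Suppose that, for each $i$, there is a σ-field $\mathcal G_i$ such that $o_i(w)$ is $\mathcal G_i$-measurable up to null sets, and $i$'s action in $w$ is optimal given $\mathcal G_i$ under her prior. Then $w\in W^*$ almost surely.*

**Proof.** Let $\mu_i$ be a regular conditional law of $w$ given $\mathcal G_i$ under $i$'s prior. Almost surely it satisfies rationality and confirmation at $w$. If $w\in W^k$ almost surely, then $\mu_i(W^k)=1$ almost surely for each $i$, so $w\in W^{k+1}$ almost surely. The claim follows by induction. ∎

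**Lemma 3.** *Let $H_0\subseteq H_1\subseteq\cdots$ be closed subspaces of a Hilbert space $H$, with orthogonal projections $P_t$. Let $T:H\to H$ have Lipschitz constant $q<1$, and let $b_t$ be the fixed point of $P_tT$.*

*(a) Suppose that $\|b_t\|\le B$ for all $t$, and let $0<\delta\le(1-q)/2$. For each $k$, the dates can be split into at most $(17/\delta^2)^k$ intervals, on each of which $b_t$ stays in a ball of radius $(1-\delta)^kB$.*

*(b) Suppose that $Tb_t\in H_{t+1}$ for all $t$, and let $b^*$ be the fixed point of $T$. Then $\|b_t-b^*\|\le q^t\|b^*\|/\sqrt{1-q^2}$.*

**Proof.** (a) Suppose that $\|b_t-c\|\le r$ on an interval $J$ of dates. Put $\zeta_t=P_tTc$. For $t\in J$,

$$\|\zeta_t-b_t\|=\|P_t(Tc-Tb_t)\|\le qr,$$

and hence $\|\zeta_t-c\|\le2r$. Let $t_0=\min J$. Let $t_j$ be the first date in $J$ after $t_{j-1}$, if there is one, at which $\|\zeta_t-\zeta_{t_{j-1}}\|>\delta r$. The subspaces are nested, so the increments of $\zeta$ are orthogonal. If $t_l$ exists, then

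$$l\delta^2r^2\le\sum_{j=1}^l\|\zeta_{t_j}-\zeta_{t_{j-1}}\|^2=\|\zeta_{t_l}-\zeta_{t_0}\|^2\le16r^2 .$$

The dates $t_j$ therefore split $J$ into at most $1+16/\delta^2\le17/\delta^2$ intervals. On the one that starts at $t_j$,

$$\|b_t-\zeta_{t_j}\|\le(q+\delta)r\le(1-\delta)r .$$

Start with all dates, $c=0$ and $r=B$, and apply this step $k$ times.

(b) Define

$$r_t=\|(1-P_t)b^*\|,\qquad h_t=\|P_tb^*-b_t\|,\qquad g_t=\|(1-P_t)(b^*-Tb_t)\|.$$

Since $P_tTb_t=b_t$, we have $\|b^*-b_t\|^2=h_t^2+r_t^2$ and $\|b^*-Tb_t\|^2=h_t^2+g_t^2$. As $b^*=Tb^*$,

$$h_t^2+g_t^2\le q^2(h_t^2+r_t^2).$$

This yields $g_t\le qr_t$. It also yields $(1-q^2)(h_t^2+r_t^2)\le r_t^2$, which is Céa's inequality.

The vector $P_tb^*+(1-P_t)Tb_t$ belongs to $H_{t+1}$ and is at distance $g_t$ from $b^*$. Hence $r_{t+1}\le g_t\le qr_t$. Therefore $r_t\le q^t\|b^*\|$, and the bound follows. ∎

## Appendix B. Proofs

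### Theorem 1

**Part 1.** We show by induction that $\operatorname{dist}(w_t(\omega),W^k)\to0$ at every state. This is trivial for $k=0$, so suppose it holds for $k$.

Fix $\omega$ and $i$, and drop these indices from $p_i^\omega$ and $E^\omega_{i,t}$. Let $\mu_t$ be the law of $w_t$ under $p(\cdot\mid E_t)$. By rationality, $a_{i,t}(\omega)$ is a best reply to $\mu_t$. The events $E_t$ decrease to $E_\infty$, which has positive probability, so

$$\mu_t\{o_i=o_i(w_t(\omega))\}\ge\frac{p(E_\infty)}{p(E_t)}\to1 .$$

By the induction hypothesis and bounded convergence,

$$\int\operatorname{dist}(\cdot,W^k)\,d\mu_t\le\frac1{p(E_\infty)}\int\operatorname{dist}(w_t(\omega'),W^k)\,p(d\omega')\to0 .$$

By Lemma 1, every limit point of $w_t(\omega)$ lies in $W^{k+1}$. Compactness gives $\operatorname{dist}(w_t(\omega),W^{k+1})\to0$. Thus all limit points lie in every $W^k$.

**Part 2.** Take $\Omega=W^*$ and $w_t(\omega)=\omega$ for all $t$. For each observation in $o_i(W^*)$, consider the conjectures in $\Delta(W^*)$ that it confirms and that make its action a best reply. This correspondence has nonempty values because $W^*\subseteq\Gamma(W^*)$. It has a closed graph by the proof of Lemma 1, so it has a Borel selection.

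Let $p_i^\omega$ be the conjecture selected at $o_i(\omega)$. Then $p_i^\omega(E^\omega_{i,\infty})=1$, beliefs never change, and each agent is rational. Each agent is also certain of her own belief and behavior. ∎

### Reduction used for Theorems 2 and 3

Let $H$ be the space of square-integrable random vectors with norm $\|\cdot\|$. Let $H_t$ consist of those whose $i$-th coordinate is $\mathcal F_{i,t}$-measurable for each $i$. Then $(P_t\mathbf v)_i=\mathbb E[v_i\mid\mathcal F_{i,t}]$. Define $H_\infty$ and $P_\infty$ in the same way from $\mathcal F_{i,\infty}=\bigvee_t\mathcal F_{i,t}$.

Because $z_{ii}=0$, we have $m\le1\le L$, so $\eta=m/L^2\le1$. Put

$$G(\mathbf a)=(1-\eta)\mathbf a+\eta(\boldsymbol\alpha+\mathbf Z\mathbf a),\qquad T=G\circ\Pi,$$

where $\Pi=(\Pi_i)_i$ acts coordinatewise. By Assumption 1,

$$|\mathbf v-\eta(\mathbf I-\mathbf Z)\mathbf v|^2\le(1-2\eta m+\eta^2L^2)|\mathbf v|^2=(1-\kappa^{-2})|\mathbf v|^2 .$$

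Since $\Pi$ is nonexpansive, $T$ has Lipschitz constant $q=\sqrt{1-\kappa^{-2}}$. Also $\|Tb\|\le B$ for every $b\in H$.

For real $a$ and $s$, $a=\Pi_i(s)$ holds if and only if $a=\Pi_i((1-\eta)a+\eta s)$. Hence (2) is equivalent to $\mathbf a_t=\Pi P_tG(\mathbf a_t)$. That is, $\mathbf a_t=\Pi b_t$, where $b_t$ is the unique fixed point of $P_tT$. In particular, information at date $t$ determines play at date $t$, and $\|b_t\|\le B$.

### Theorem 2

**Part 2.** Apply Lemma 3(a) with $\delta=1/(4\kappa^2)\le(1-q)/2$ and

$$k=\lceil\delta^{-1}\ln(2/\varepsilon)\rceil\le\delta^{-1}\ln(4/\varepsilon).$$

Since $17/\delta^2\le(5\kappa)^4$, there are at most $(5\kappa)^{4k}\le(4/\varepsilon)^p$ intervals. Within each of them,

$$\|\mathbf a_t-\mathbf a_s\|\le\|b_t-b_s\|\le2e^{-\delta k}B\le B\varepsilon .$$

Let $\mathbf u_t=(u_{i,t})_i$. As $\mathbf u_{t-1}\in H_t$,

$$e_t=\operatorname{dist}(\mathbf u_t,H_t)\le\|\mathbf u_t-\mathbf u_{t-1}\|\le\Lambda\|\mathbf a_t-\mathbf a_{t-1}\|. \tag{3}$$

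Thus $e_t\le\Lambda B\varepsilon$ except possibly at the first date of each interval.

**Part 1.** For each $\varepsilon$ the last interval is unbounded, so $b_t$ is a Cauchy sequence. Let $b_\infty$ be its limit and put $\mathbf a_\infty=\Pi b_\infty$.

By martingale convergence $P_t\to P_\infty$ strongly, so $b_\infty=P_\infty Tb_\infty$. Hence $a_{i,\infty}$ is $\mathcal F_{i,\infty}$-measurable and optimal given $\mathcal F_{i,\infty}$. The payoff $u_i(\theta,\mathbf a_\infty)$ is the mean-square limit of $u_{i,t}$, so it is $\mathcal F_{i,\infty}$-measurable too, as is $\alpha_i$. Lemma 2 applies with $\mathcal G_i=\mathcal F_{i,\infty}$.

**Part 3.** Now $\mathbf Z$ is self-adjoint for $\langle\cdot,\cdot\rangle$, and

$$\Phi(\mathbf a)=\mathbb E\big[\tfrac12\langle\mathbf a,(\mathbf I-\mathbf Z)\mathbf a\rangle-\langle\boldsymbol\alpha,\mathbf a\rangle\big]$$

is $m$-strongly convex. Equation (2) is the first-order condition for minimizing $\Phi$ over the $A$-valued elements of $H_t$. These sets increase with $t$, so

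$$\tfrac m2\|\mathbf a_{t}-\mathbf a_{t-1}\|^2\le\Phi(\mathbf a_{t-1})-\Phi(\mathbf a_{t}).$$

We have $\Phi(\mathbf a_0)\le\Phi(\mathbf 0)=0$. Since $|\boldsymbol\alpha|$ and $|\boldsymbol\alpha+\mathbf Z\mathbf a|$ are at most $B$, we also have $\Phi(\mathbf a)\ge\mathbb E[\frac12|\mathbf a|^2-B|\mathbf a|]\ge-B^2/2$. Sum over $t$ and use (3). ∎

### Theorem 3

The contraction estimate holds for each $\theta$ separately. So the Nash equilibrium is unique, and the fixed point $b^*$ of $T$ satisfies $\Pi b^*=\mathbf a^{NE}(\theta)$ and $\|b^*\|\le B$.

The $i$-th coordinate of $Tb_t$ is $(1-\eta)a_{i,t}+\eta(\alpha_i+x_{i,t})$, which is $\mathcal F_{i,t+1}$-measurable. Apply Lemma 3(b), noting that $\sqrt{1-q^2}=1/\kappa$ and that $\Pi$ is nonexpansive. ∎

### Proposition 1

Sufficiency is Theorem 2. For necessity we use the separation argument of Barker, Berman and Plemmons (1978).

Put $\mathbf M=\mathbf I-\mathbf Z$, and consider the linear space of matrices $\mathbf D\mathbf M+\mathbf M^\top\mathbf D$ with $\mathbf D$ diagonal. A positive definite member would have all $d_i>0$, because $M_{ii}=1$, and Assumption 1 would hold. So if the assumption fails, this space misses the open cone of positive definite matrices. It is then orthogonal to some nonzero positive semidefinite matrix $\boldsymbol\Sigma$. This means that $(\mathbf M\boldsymbol\Sigma)_{ii}=0$ for all $i$.

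Let $\boldsymbol\xi_t$ be independent and uniform on the Euclidean unit ball, and put $\mathbf v_t=\boldsymbol\Sigma^{1/2}\boldsymbol\xi_t$. The variables $v_{i,t}$ and $(\mathbf M\mathbf v_t)_i$ are linear forms in $\boldsymbol\xi_t$. Their coefficient vectors are orthogonal, since $(\mathbf M\boldsymbol\Sigma)_{ii}=0$. By reflection symmetry, $\mathbb E[(\mathbf M\mathbf v_t)_i\mid v_{i,t}]=0$.

Take an interior profile $\mathbf a^*$ and set $\boldsymbol\alpha=\mathbf M\mathbf a^*$. Let $\mathbf a_t=\mathbf a^*+\lambda\mathbf v_t$, with $\lambda>0$ small enough to keep play interior. Let $\mathcal F_{i,t}$ be generated by $v_{i,t}$ and $(\mathbf v_s)_{s<t}$. Then

$$\alpha_i+\mathbb E[x_{i,t}\mid\mathcal F_{i,t}]=a_i^*+\lambda v_{i,t}=a_{i,t},$$

so this is a Bayesian learning path. Play is i.i.d. and nondegenerate, so it does not converge.

All agents are active, so a confirmed conjecture about $x_i$ must be correct. An SCE at date $t$ therefore requires $\mathbf M\mathbf v_t=\mathbf 0$. This has probability zero if $\mathbf M$ is nonsingular. ∎

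### Proposition 2

Let $\mathbb E_i$ denote expectation under $i$'s prior. For $t\le\infty$ define

$$\Psi_t(\mathbf a)_i=\Pi_i\big(\alpha_i+\mathbb E_i[(\mathbf Z\mathbf a)_i\mid\mathcal F_{i,t}]\big).$$

In case 1, each $\Psi_t$ is a $\beta$-contraction on $A$-valued random profiles in the essential supremum norm.

In case 2, compactness of $\Theta$ gives $\underline a>0$ below all $\alpha_i$ and $\bar a_i$, and $\bar x$ above all $x_i$. Consider random profiles in $\prod_i[\underline a,\bar a_i]$ with the distance $\operatorname{ess\,sup}\max_i|\ln a_i-\ln a_i'|$. If two profiles are at distance $D$, the corresponding conditional expectations of $x_i$ lie in $[0,\bar x]$ and differ by a factor of at most $e^D$. On $[0,\bar x]$ the elasticity of $s\mapsto\alpha_i+s$ is at most $\beta=\bar x/(\underline a+\bar x)<1$. So each $\Psi_t$ is again a $\beta$-contraction.

In both cases the space is complete and bounded, and $\mathbf a_t$ is the fixed point of $\Psi_t$. Let $\mathbf a_\infty$ be the fixed point of $\Psi_\infty$. As $k\to\infty$, the iterates $\Psi_t^k(\bar{\mathbf a})$ converge to $\mathbf a_t$ uniformly in $t\le\infty$ and outside a null set of states.

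We use Theorem 2 of Blackwell and Dubins (1962): if uniformly bounded variables $X_t$ converge almost surely to $X$, and $\mathcal F_t\uparrow\mathcal F_\infty$, then $\mathbb E[X_t\mid\mathcal F_t]\to\mathbb E[X\mid\mathcal F_\infty]$ almost surely. The priors have the same null sets, so induction on $k$ gives $\Psi_t^k(\bar{\mathbf a})\to\Psi_\infty^k(\bar{\mathbf a})$ almost surely as $t\to\infty$.

Hence $\mathbf a_t\to\mathbf a_\infty$ almost surely. The limit payoff of agent $i$ is $\mathcal F_{i,\infty}$-measurable, and Lemma 2 applies. ∎
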